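\documentclass[12pt]{article}
\usepackage[a4paper, total={7in, 8.7in}]{geometry}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{\bf A Short Proof of the Partition Characterization of\\ Multivariate Species Sampling Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multivariate species sampling processes are a broad class of priors for grouped data.
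Franzolini, Lijoi, Pr\"unster and Rebaudo showed that they are characterized by their clustering structure: if the blocks of any partially exchangeable random partition receive independent labels from a non-atomic law, the resulting array is directed by such a process.
We give a short proof of this theorem in full generality.
It consists in conditioning the empirical measure of one group on the partition and the first $m$ labels, and letting first the sample size and then $m$ diverge.
The existence of the weights, their independence from the atoms and the form of the non-atomic component all come out of this one calculation.
No partition probability is evaluated, no measure is decomposed, and Kingman's paintbox theorem is not used.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bayesian nonparametric models for exchangeable data often rest on a discrete random probability measure, the Dirichlet process of \citet{ferguson} being the prototype.
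Samples from such a measure contain ties, and the ties define a random partition.
\citet{pitman96} showed that when the atoms are i.i.d.\ from a non-atomic law and independent of the weights, this law and the distribution of the partition determine the prior.
This is the basis of the theory of species sampling processes.

When the data come from several related populations, the appropriate symmetry is partial exchangeability \citep{definetti}, and the prior is placed on a vector of random probability measures.
Well-known choices include hierarchical \citep{teh}, nested \citep{rodriguez} and additive \citep{muller} processes.
\citet{flpr} brought these together in the class of multivariate species sampling processes (mSSPs).
Their Theorem~5 characterizes the class through the partially exchangeable partition probability function (pEPPF): every pEPPF, whatever vector of random measures it comes from, yields an mSSP once the blocks are given i.i.d.\ labels.
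Their proof splits each measure into an atomic and a non-atomic part, expands the pEPPF binomially, treats singletons separately from the other species, and matches the outcome with the pEPPF of an mSSP.

For a single population the result is classical.
It is closely tied to the paintbox theorem of \citet{kingman78,kingman82}, whose 1982 proof uses a martingale argument.
The closest statement to ours is Proposition~11 of \citet{pitman96}, where the directing measure appears as the limit of the predictive distributions and its weights are the species frequencies in order of appearance.
The standard short proof of the paintbox theorem is that of \citet[Section~11]{aldous}; see also \citet[Theorem~1.1]{berestycki}.
It labels the blocks with independent uniform variables, applies de Finetti's theorem, and reads the paintbox from the atoms of the directing measure.
To return from the paintbox to a species sampling process one then introduces allocation variables and reindexes the atoms, as in \citet[Proposition~1]{bassetti}.
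Paintbox theorems for partitions with types or labels are given by \citet{bertoin} and \citet{flamm}, under invariance with respect to all finite permutations.
The partial exchangeability of \citet{pitman95} and \citet{gnedin} is a different notion from the one considered here.

All that the multivariate theorem asks for is the form of a directing measure, and in this work we compute that measure directly.
We take the realization of the labelled array from Aldous and the choice of weights from Pitman.
What we add, and have not found elsewhere, is the conditioning step: given the partition and the first $m$ labels, the expected value of the directing measure is an mSSP with $m$ atoms.
Letting $m\to\infty$ gives the theorem.
The argument looks at one population at a time, so it is the same for any number of populations.

Section~\ref{sec:mssp} fixes the definitions.
Section~\ref{sec:peppf} states the characterization and compares the new argument with the earlier ones.
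Section~\ref{sec:dep} uses the same centred expansion for the results of \citet{flpr} on correlation, and Section~\ref{sec:concl} concludes.
The Supplementary Material, appended below, lists the three textbook facts we use and contains all proofs.
The main proof is Section~\ref{sec:mainproof}.

\section{Multivariate species sampling processes}\label{sec:mssp}

Throughout, $\X$ is a Polish space, $P_0$ is a fixed non-atomic probability measure on $\X$, $[J]=\{1,\ldots,J\}$ and $T=[J]\times\N$.
An array $\bX=(X_{j,i})_{(j,i)\in T}$ is \emph{partially exchangeable} if its law is unchanged by finite permutations within each row.
It is \emph{directed} by the random probability measures $(P_1,\ldots,P_J)$ if, given these, its entries are independent and $X_{j,i}\sim P_j$.
The law of $(P_1,\ldots,P_J)$ is the \emph{de Finetti measure} of $\bX$.

\begin{definition}[\citealp{flpr}]\label{def:mssp}
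The vector $(P_1,\ldots,P_J)$ is an \emph{mSSP} with base measure $P_0$ if, almost surely,
\begin{equation}\label{eq:mssp}
P_j=\sum_{h\ge1}\pi_{j,h}\,\delta_{\theta_h}+\Big(1-\sum_{h\ge1}\pi_{j,h}\Big)P_0,\qquad j\in[J].
\end{equation}
Here the random weights satisfy $\pi_{j,h}\ge0$ and $\sum_h\pi_{j,h}\le1$, and the atoms $\theta_h$ are i.i.d.\ from $P_0$ and independent of the array of weights.
The mSSP is \emph{proper} if $\sum_h\pi_{j,h}=1$ a.s.\ for every $j$.
\end{definition}

\noindent Subtracting $P_0$ makes the last term of \eqref{eq:mssp} disappear.
On a Borel set $A$, equation \eqref{eq:mssp} is equivalent to
\begin{equation}\label{eq:centred}
P_j(A)-P_0(A)=\sum_{h\ge1}\pi_{j,h}\,\xi_h,\qquad\text{where }\ \xi_h=\mathbf 1_A(\theta_h)-P_0(A).
\end{equation}
The $\xi_h$ are i.i.d., centred and bounded by one.
We work with this form, in which proper and improper processes need not be distinguished.

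\section{Partially exchangeable partition function}\label{sec:peppf}

Let $(G_1,\ldots,G_J)$ be an arbitrary vector of random probability measures, and let $\Pi$ be the partition of $T$ given by the ties in an array that it directs.
For sample sizes $I_1,\ldots,I_J$ with sum $n$, consider the restriction of $\Pi$ to $\{(j,i):i\le I_j\}$.
The probability that it equals a specified partition into $D$ blocks, the $d$th of which has $n_{j,d}$ elements in row $j$, is denoted by
\[
\mathrm{pEPPF}^{(n)}_D(\bm n_1,\ldots,\bm n_J),\qquad \bm n_j=(n_{j,1},\ldots,n_{j,D}).
\]
Thus a pEPPF is the family of finite-dimensional distributions of such a partition $\Pi$.

\begin{theorem}[\citealp{flpr}, Theorem~5]\label{thm:main}
Fix any pEPPF.
Let $\bX$ be the partially exchangeable array whose subarrays $(X_{j,i}:i\le I_j,\ j\in[J])$ are generated, for all $I_1,\ldots,I_J\ge0$, as follows:
\begin{enumerate}
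\item draw a partition of the indices according to the pEPPF;
\item give each block an independent label from $P_0$, and let each variable equal the label of its block.
\end{enumerate}
Then the de Finetti measure of $\bX$ is the law of an mSSP with base measure $P_0$.
\end{theorem}

\noindent The proof shows that \eqref{eq:mssp} holds with $\theta_h$ the label of the $h$th block of $\Pi$ and $\pi_{j,h}$ the limiting frequency of that block in row $j$.
Its core is the identity
\begin{equation}\label{eq:key}
\E\big[P_j(A)-P_0(A)\,\big|\,\Pi,\theta_1,\ldots,\theta_m\big]=\sum_{h\le m}\pi_{j,h}\,\xi_h .
\end{equation}
For the empirical measure of a finite sample the corresponding identity is immediate.
Since the sum is finite, it survives the passage to the limit.

\begin{remark}
The difficulty in Theorem~\ref{thm:main} is that mass may escape along ever smaller blocks.
If all blocks are singletons, for instance, the empirical block frequencies in a row sum to one, yet each tends to zero.
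One has to show that the escaped mass is spread according to $P_0$.
In \eqref{eq:key} this is automatic: each label beyond the $m$th averages to $P_0$, whatever the size of its block.
\end{remark}

\begin{remark}
Aldous's argument can also be adapted to several populations, and it is the shortest alternative known to us.
That route has four steps:
(a) enumerate measurably the atoms of $G_1+\cdots+G_J$;
(b) show that ties occur only at these atoms, so that $\Pi$ is a paintbox partition;
(c) build an mSSP from their masses and check, through allocation variables, that it generates the same labelled array;
(d) appeal to uniqueness of the de Finetti measure.
The proof in Section~\ref{sec:mainproof} replaces all four by one conditional expectation and two limits.
It never uses the $G_j$, and it builds no second array to compare with $\bX$.
\end{remark}

\begin{remark}
The proof uses nothing about $\Pi$ beyond the partial exchangeability of the labelled array.
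It therefore applies to every random partition of $T$ whose law is invariant under finite permutations within rows.
The topology of $\X$ is not essential either.
On any measurable space on which $\bX$ has a directing vector, the proof gives \eqref{eq:centred} a.s.\ for each measurable $A$, and this determines the law of that vector.
\end{remark}

The converse of Theorem~\ref{thm:main}, also in \citet{flpr}, is the easy direction.
We record it to complete the characterization; the proof of Theorem~\ref{thm:main} does not rely on it.

\begin{proposition}\label{prop:converse}
An array directed by an mSSP with base measure $P_0$ is generated by steps 1 and 2 from its own pEPPF.
Consequently, the laws of mSSPs with base measure $P_0$ are in one-to-one correspondence with pEPPFs.
\end{proposition}

\section{Dependence structure of mSSPs}\label{sec:dep}

The expansion \eqref{eq:centred} also shortens the treatment of correlation in \citet[Proposition~4, Theorems~1 and~2]{flpr}.
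Write $\bpi_j=(\pi_{j,h})_{h\ge1}$, and consider the inner product $\langle\bpi_j,\bpi_k\rangle=\E\sum_h\pi_{j,h}\pi_{k,h}$ with norm $\|\cdot\|$.

Following those authors, a pair $(P_j,P_k)$ is \emph{regular} if it can be represented in law as
\begin{equation}\label{eq:regular}
P_\ell=\sum_{h\in\mathcal H}w_{\ell,h}\,\delta_{\theta_{0,h}}+\sum_{h\ge1}u_{\ell,h}\,\delta_{\theta_{\ell,h}}+u_{\ell,0}P_0,\qquad \ell=j,k,
\end{equation}
subject to three conditions.
The atoms are i.i.d.\ from $P_0$ and independent of the weights.
Every $h$ in the countable, possibly empty, set $\mathcal H$ satisfies $\Prob(w_{j,h}w_{k,h}>0)>0$.
The sequences $(u_{j,h})_{h\ge0}$ and $(u_{k,h})_{h\ge0}$, each divided by its sum with $0/0=0$, are independent.

\begin{proposition}\label{prop:cor}
Let $\bX$ be directed by an mSSP.
Then $\langle\bpi_j,\bpi_k\rangle=\Prob(X_{j,1}=X_{k,2})$ for all $j,k$, and
\begin{equation}\label{eq:cov}
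\Cov[P_j(A),P_k(A)]=P_0(A)\{1-P_0(A)\}\,\langle\bpi_j,\bpi_k\rangle .
\end{equation}
Suppose that $j\ne k$ and that $P_j(A)$ and $P_k(A)$ have positive variance, and let $\rho=\Cor[P_j(A),P_k(A)]$.
\begin{itemize}
\item[(i)] If the pair is proper or $\|\bpi_j\|=\|\bpi_k\|$, then $\rho=1$ if and only if $P_j=P_k$ a.s., if and only if the pooled rows $j$ and $k$ are exchangeable.
\item[(ii)] If the pair is regular, then $\rho=0$ if and only if $P_j$ and $P_k$ are independent.
\end{itemize}
\end{proposition}

\section{Conclusion}\label{sec:concl}

The empirical measure of a partition with i.i.d.\ labels is linear in the point masses at the labels, with coefficients that depend on the partition alone.
The characterization of mSSPs says that, after centring, this structure persists in the limit.
Symmetry is needed only to ensure that the limit exists.
The same calculation therefore identifies the limit under any other assumption on the partition that makes the empirical frequencies of the labelled array converge almost surely.

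\newpage
\begin{center}{\LARGE\bf Supplementary Material}\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\section{Some basics on exchangeability and conditioning}

\begin{itemize}
\item[(F1)] \emph{De Finetti's theorem} \citep[Section~3]{aldous}.
A partially exchangeable array in $\X$ is directed by some $(P_1,\ldots,P_J)$.
By the strong law of large numbers applied conditionally, $n^{-1}\sum_{i\le n}\mathbf 1_A(X_{j,i})\to P_j(A)$ a.s.\ for all $j$ and all Borel $A$.
The existence of the directing vector is already presupposed by the statement of Theorem~\ref{thm:main}.
\item[(F2)] \emph{Conditional bounded convergence} \citep[Section~9.7]{williams}.
If $|S_n|\le1$ and $S_n\to S$ a.s., then $\E[S_n\mid\F]\to\E[S\mid\F]$ a.s.\ for every sub-$\sigma$-field $\F$.
\item[(F3)] \emph{L\'evy's upward theorem} \citep[Section~14.2]{williams}.
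If $(\F_m)$ is an increasing sequence of $\sigma$-fields, and $S$ is bounded and a.s.\ equal to a $\sigma(\bigcup_m\F_m)$-measurable variable, then $\E[S\mid\F_m]\to S$ a.s.
\end{itemize}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\begin{proof}
Let $\Pi$ be the partition of $T$ that defines the pEPPF.
List its blocks $B_1,B_2,\ldots$ in order of appearance when $T$ is read column by column, padding the list with empty sets if it is finite.
Take $\theta_1,\theta_2,\ldots$ i.i.d.\ from $P_0$ and independent of $\Pi$, and set $X_{j,i}=\theta_h$ for $(j,i)\in B_h$.
This array follows steps 1 and 2.
Let $(P_1,\ldots,P_J)$ direct it.

Fix $j$ and a Borel set $A$, and put
\[
f_{n,h}=\frac{\#\{i\le n:(j,i)\in B_h\}}{n},\qquad
\xi_h=\mathbf 1_A(\theta_h)-P_0(A),\qquad
\F_m=\sigma(\Pi,\theta_1,\ldots,\theta_m).
\]
For each $n$ the $f_{n,h}$ sum to one and vanish for $h>Jn$.
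By (F1), as $n\to\infty$,
\begin{equation}\label{eq:lln}
\sum_{h}f_{n,h}\,\xi_h=\frac1n\sum_{i\le n}\mathbf 1_A(X_{j,i})-P_0(A)\ \longrightarrow\ S:=P_j(A)-P_0(A)\qquad\text{a.s.}
\end{equation}
The $f_{n,h}$ are functions of $\Pi$, and for $h>m$ the variable $\xi_h$ is centred and independent of $\F_m$.
Conditioning \eqref{eq:lln} on $\F_m$ therefore gives, by (F2),
\begin{equation}\label{eq:cond}
\sum_{h\le m}f_{n,h}\,\xi_h\ \longrightarrow\ \E[S\mid\F_m]\qquad\text{a.s., for every }m\ge0.
\end{equation}

Apply \eqref{eq:cond} first to a set with $0<P_0(A)<1$, for which no $\xi_h$ vanishes.
Subtracting the cases $m=h$ and $m=h-1$ shows that $f_{n,h}$ converges a.s.
Its limit $\pi_{j,h}$ is a function of $\Pi$ alone, and $\sum_h\pi_{j,h}\le1$ by Fatou's lemma.

For an arbitrary $A$, \eqref{eq:cond} now reads $\E[S\mid\F_m]=\sum_{h\le m}\pi_{j,h}\,\xi_h$.
By \eqref{eq:lln}, $S$ is a.s.\ a function of $(\Pi,\theta_1,\theta_2,\ldots)$.
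Letting $m\to\infty$ and using (F3), we get
\[
P_j(A)-P_0(A)=\sum_{h\ge1}\pi_{j,h}\,\xi_h\qquad\text{a.s.}
\]
This is \eqref{eq:centred}, and letting $A$ range over a countable generating algebra gives \eqref{eq:mssp}.
The atoms are the same for all $j$, and they are independent of the whole array of weights because that array is a function of $\Pi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:converse}}

\begin{proof}
We use the usual allocation variables.
Given the weights, draw independent $Z_t$, $t=(j,i)\in T$, with $Z_t=h$ with probability $\pi_{j,h}$ and $Z_t=t$ with the remaining probability.
Let $(\theta_z)_{z\in\N\cup T}$ be i.i.d.\ from $P_0$, independent of the weights and of the $Z_t$, and set $X_t=\theta_{Z_t}$.
Given the weights and $(\theta_h)_{h\in\N}$, the $X_{j,i}$ are independent with laws \eqref{eq:mssp}, so this array is directed by the mSSP.
Given $(Z_t)$, the level sets of $t\mapsto Z_t$ carry independent labels from $P_0$.
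These labels are a.s.\ distinct, so the level sets form the partition by ties, and steps 1 and 2 hold.

Hence the pEPPF of an mSSP determines the law of the array and, by (F1), that of the mSSP.
Every pEPPF is attained: in Theorem~\ref{thm:main} the labels are a.s.\ distinct, so the ties of $\bX$ reproduce $\Pi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cor}}

\begin{proof}
With the allocation variables above, $\Prob(X_{j,1}=X_{k,2})=\Prob(Z_{j,1}=Z_{k,2})=\langle\bpi_j,\bpi_k\rangle$.
Formula \eqref{eq:cov} follows from \eqref{eq:centred}, because the $\xi_h$ are orthogonal, have variance $P_0(A)\{1-P_0(A)\}$ and are independent of the weights.
Thus $\rho=\langle\bpi_j,\bpi_k\rangle/(\|\bpi_j\|\,\|\bpi_k\|)$.

(i) If $\rho=1$, equality in the Cauchy--Schwarz inequality gives $\bpi_j=c\,\bpi_k$ a.s.\ for a constant $c>0$.
Either hypothesis forces $c=1$, so $P_j=P_k$ a.s.
This makes the pooled rows exchangeable.
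Exchangeability in turn makes the tie probabilities $\|\bpi_j\|^2$, $\|\bpi_k\|^2$ and $\langle\bpi_j,\bpi_k\rangle$ equal, so that $\rho=1$.

(ii) Here the argument is that of \citet{flpr}.
After its three sequences of atoms are merged, \eqref{eq:regular} has the form \eqref{eq:mssp}.
By \eqref{eq:cov}, $\rho=0$ means $\E\sum_{h\in\mathcal H}w_{j,h}w_{k,h}=0$, that is, $\mathcal H=\emptyset$.
Then $(u_{j,h})_{h\ge0}$ and $(u_{k,h})_{h\ge0}$ each sum to one, so they are independent by regularity.
Thus $P_j$ and $P_k$ are functions of independent collections of weights and atoms.
Conversely, independence implies $\rho=0$.
\end{proof}

\end{document}
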